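\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HL}{\mathrm{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Connected Hopf algebras of dimension $p^3$ via Witt addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be algebraically closed of characteristic $p>0$. Nguyen, Wang and Wang listed the connected Hopf algebras of dimension $p^3$ over $\kk$ whose primitive space is not abelian of dimension two. We give a short proof of their classification for every $p$, including the existence of the listed Hopf algebras. The long computations of the original proof are replaced by a few identities for the addition of Witt vectors. The list is confirmed with two corrections: one comultiplication and one isomorphism criterion have to be changed.
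\end{abstract}

\maketitle

\section{Introduction}

Connected Hopf algebras of dimension $p^2$ in characteristic $p$ were determined by X.~Wang \cite{Wa}, and the graded cocommutative ones of dimension at most $p^3$ by Henderson \cite{He}. In dimension $p^3$, Nguyen, Wang and Wang \cite{NWW} settled all cases but that of a two-dimensional abelian primitive space, which is the subject of their sequel \cite{NWW2}. Their list is used in \cite{ESW}, and a part of it appears in the language of group schemes in \cite[Proposition 3.4]{LMM}. Two portions of the list have independent proofs. Gouthier \cite{Go} treats commutative infinitesimal unipotent group schemes with one-dimensional Lie algebra by Witt vectors and Dieudonn\'e modules, which covers types (A2)--(A4) below. Schneider and Usefi \cite{SU} treat $p$-nilpotent restricted Lie algebras, which covers (C2)--(C6). We know of no proof of the whole classification other than the original one.

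This paper gives a simpler proof of the three classification theorems of \cite{NWW}. We keep the plan of \cite{Wa,NWW}, in which generators are adjoined one at a time along $2$-cocycles. The new point is that the cocycles are Witt addition polynomials, and that this controls the noncommutative Hopf algebras as well. Only textbook results are quoted. In particular, we do not need the following inputs of \cite{NWW}: the classification and structure theorems of \cite{Wa}, Henderson's list, Masuoka's semisimplicity criterion \cite{Ma}, and the list of three-dimensional Lie algebras.

{\bf Preliminary.}
The field $\kk$ is algebraically closed of characteristic $p>0$. A Hopf algebra $H$ is \emph{connected} if its coradical is $\kk$, and $H^+$ denotes the kernel of the counit $\varepsilon$. For $h\in H$ put
\[
h_1=h\otimes1,\qquad h_2=1\otimes h,\qquad \psi(h)=\Delta(h)-h_1-h_2 .
\]
The \emph{primitive space} $P(H)=\ker\psi$ is a restricted Lie algebra. We use the polynomials
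\begin{align*}
\omega(a,a')&=\frac{(a+a')^p-a^p-a'^p}{p},\\
\Omega(a,b;a',b')&=\frac{\bigl(b+b'+\omega(a,a')\bigr)^p-b^p-b'^p}{p}-\frac{(a+a')^{p^2}-a^{p^2}-a'^{p^2}}{p^2}.
\end{align*}
Both have integer coefficients (see Lemma \ref{witt}). As in \cite{NWW}, $\omega(h)$ stands for $\omega(h_1,h_2)$.

{\bf Classification results.}
From now on $H$ is a connected Hopf algebra of dimension $p^3$, and $K$ is the subalgebra generated by $P(H)$. It is the restricted enveloping algebra $u(P(H))$ \cite[Proposition 13.2.3]{Sw}. Each Hopf algebra below has generators $x,y,z$ with
\[
\psi(x)=0,\qquad \psi(y)=Y,\qquad \psi(z)=Z,
\]
and the labels are those of \cite{NWW}. Each theorem includes the assertion that its presentations define connected Hopf algebras of dimension $p^3$ with $K$ as stated.

\begin{thm}\label{thmA}
If $\dim K=p$, then $H$ belongs to exactly one of the following types, where $Y=\omega(x)$ and $Z=\Omega(x_1,y_1;x_2,y_2)$.
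\begin{itemize}
\item[(A1)] $\kk[x,y,z]/(x^p-x,\ y^p-y,\ z^p-z)$;
\item[(A2)] $\kk[x,y,z]/(x^p,\ y^p-x,\ z^p-y)$;
\item[(A3)] $\kk[x,y,z]/(x^p,\ y^p,\ z^p)$;
\item[(A4)] $\kk[x,y,z]/(x^p,\ y^p,\ z^p-x)$;
\item[(A5)] $A(\beta)=\kk\langle x,y,z\rangle/(x^p,\ y^p,\ [x,y],\ [x,z],\ [y,z]-x,\ z^p+x^{p-1}y-\beta x)$, $\beta\in\kk$.
\end{itemize}
In \emph{(A2)--(A5)} one has $Z=\omega(x)(y_1+y_2)^{p-1}+\omega(y)$. For $p=2$ every $A(\beta)$ is isomorphic to $A(0)$. For $p>2$ one has $A(\beta)\cong A(\beta')$ exactly when $\beta'\in\mu\beta$, where $\mu=\{r\in\kk: r^{p^2+p-1}=1\}$.
\end{thm}

The original proof has two hard computations. The expansion of $\Delta(z)^p$ in \cite[Lemma 3.1]{NWW} is replaced here by one derivative, \eqref{DZ}. The change of generators in \cite[Proposition 3.4]{NWW}, whose verification is omitted there, becomes one sum of Witt vectors, \eqref{sum}.

\begin{thm}\label{thmB}
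If $K$ is noncommutative of dimension $p^2$, then $H$ is isomorphic to exactly one of the following. In each of them $Y=0$, and the defining relations are $[x,y]=y$, $x^p=x$, $y^p=0$ together with those displayed.
\begin{itemize}
\item[(B1)] $[x,z]=0$,\quad $[y,z]=0$,\quad $z^p=0$,\quad with $Z=\omega(y)$;
\item[(B2)] $[x,z]=0$,\quad $[y,z]=yf(x)$,\quad $z^p=z$,\quad with $Z=\omega(x)$;
\item[(B3)] $[x,z]=z$,\quad $[y,z]=y^2$,\quad $z^p=0$,\quad with $Z=-2x\otimes y$ and $p>2$.
\end{itemize}
Here $f(x)=\sum_{i=1}^{p-1}(-1)^{i-1}(p-i)^{-1}x^i$.
\end{thm}

The polynomial $f(x)$ equals $-\omega(1,x)$, so the identity behind (B2) is a case of the cocycle identity for $\omega$. The remaining commutators are read off from the eigenvalues of $\ad x$. A toral element organizes the third case in the same way.

\begin{thm}\label{thmC}
If $\dim K=p^3$, then $H\cong u(\g)$, with $Y=Z=0$, for a restricted Lie algebra $\g$ of exactly one of the following types. Brackets of basis elements that are not shown are zero.
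\[
\begin{array}{l|l}
\text{brackets}&(x^p,y^p,z^p)\\ \hline
\text{none}&\mathrm{(C1)}\ (x,y,z)\quad \mathrm{(C2)}\ (y,z,0)\quad \mathrm{(C3)}\ (0,z,0)\quad \mathrm{(C4)}\ (0,0,0)\\
&\mathrm{(C7)}\ (0,0,z)\quad \mathrm{(C8)}\ (y,0,z)\quad \mathrm{(C9)}\ (0,y,z)\\ \hline
{[x,y]=z}&\mathrm{(C5)}\ (0,0,0)\quad \mathrm{(C6)}\ (z,0,0),\ p>2\quad \mathrm{(C10)}\ (0,0,z)\\ \hline
{[x,y]=y}&\mathrm{(C11)}\ (x,0,0)\quad \mathrm{(C12)}\ (x,z,0)\\
&\mathrm{(C13)}\ (x,0,z)\quad \mathrm{(C14)}\ (x,z,z)\\ \hline
{[x,y]=z},\ [x,z]=x,&\mathrm{(C15)}\ (0,0,z),\ p>2\\
{[y,z]=-y}&\\ \hline
{[x,z]=\lambda x},&\mathrm{(C16)}\ (0,0,\delta z),\ \text{where }\delta=\lambda^{p-1}=\pm1\\
{[y,z]=\lambda^{-1}y}&
\end{array}
\]
Parameters $\lambda$ and $\lambda'$ in \emph{(C16)} give isomorphic Hopf algebras exactly when $\lambda'\in\{\pm\lambda,\pm\lambda^{-1}\}$. This family has $(p+1)/2$ isomorphism classes for $p>2$, and one for $p=2$.
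\end{thm}

\begin{rem}
These are Theorems 1.1, 1.3 and 1.4 of \cite{NWW}, with two changes: the element $Z$ in (A1), and the signs in the criterion for (C16). The versions printed in \cite{NWW}, and repeated in \cite[Theorem 2.1]{ESW}, are false for every odd $p$. We show this in Section 6.
\end{rem}

\section{Background on cocycles and Ore extensions}

We use the following standard facts.

(a) A connected bialgebra has an antipode \cite[Lemma 5.2.10]{Mo}. The dimension of a finite-dimensional Hopf algebra is divisible by that of any Hopf subalgebra (Nichols--Zoeller, \cite[\S3.1]{Mo}).

(b) In any $\kk$-algebra, $(\ad a)^p=\ad a^p$, and $(a+b)^p-a^p-b^p$ is a linear combination of iterated commutators of length $p$ in $a$ and $b$. If $b$ lies in a commutative subalgebra stable under $D=[-,a]$, then
\begin{equation}\label{jac}
(a+b)^p=a^p+b^p+D^{p-1}b .
\end{equation}
These are Jacobson's formulas \cite[Chapter V, \S7]{Ja}.

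(c) Let $E$ be a finite-dimensional connected Hopf algebra. A \emph{cocycle} of $E$ is an element $Z\in E^+\otimes E^+$ with $(\psi\otimes\id)Z=(\id\otimes\psi)Z$. The \emph{coboundaries} are the $\psi(e)$ with $e\in E^+$, and $\HL^2(E)$ is the quotient space. Dualizing the bar complex gives $\HL^2(E)\cong\Ext^2_{E^*}(\kk,\kk)$. This has dimension $1$ if $E^*\cong\kk[t]/(t^N)$ with $N\ge2$, and dimension $3$ if $E^*\cong\kk[s,t]/(s^p,t^p)$. The algebra $E^*$ is local, and its radical $J$ satisfies $J/J^2\cong P(E)^*$.

The next three identities are immediate from the definitions:
\begin{gather}
\psi([g,h])=[g_1+g_2,\psi(h)]+[\psi(g),\Delta(h)],\label{comm}\\
\omega(a,a')+\omega(a+a',a'')=\omega(a',a'')+\omega(a,a'+a''),\label{coc}\\
[\omega(t),h_1+h_2]=pc\,\omega(t)=0\quad\text{if }[t,h]=ct,\ c\in\kk.\label{euler}
\end{gather}
By \eqref{coc}, $\omega(u)$ is a cocycle whenever $u$ is primitive.

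The first lemma produces generators. Its idea comes from \cite{SvO} and \cite[Theorem 6.6]{Wa}.

\begin{lem}\label{adjoin}
Let $E\subsetneq H$ be a Hopf subalgebra containing $P(H)$.
\begin{itemize}
\item[(i)] For some $z\in H$, the element $\psi(z)$ is a cocycle of $E$ and not a coboundary.
\item[(ii)] If $\dim E=p^2$, then $E$ and any such $z$ generate $H$.
\item[(iii)] If $\dim P(H)=1$, then every cocycle of $E$ lies in $\psi(H)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H_n$ be the first term of the coradical filtration not contained in $E$, and take $z\in H_n^+\setminus E$. Then $\psi(z)\in H_{n-1}^+\otimes H_{n-1}^+$ \cite[Lemma 5.3.2]{Mo}, and it is a cocycle by coassociativity. If it were $\psi(e)$ with $e\in E$, then $z-e\in P(H)\subseteq E$, which is false. This proves (i). In (ii), $E$ and $z$ generate a Hopf subalgebra larger than $E$, and (a) applies. In (iii), $\dim\HL^2(E)=1$ by (c), so the class found in (i) spans it.
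\end{proof}

The second lemma gives existence. For Hopf algebras built from Ore extensions, see \cite{BZ}, and \cite{Xi} for extensions of index two.

\begin{lem}\label{ore}
Let $E$ be a finite-dimensional connected Hopf algebra, $Z$ a cocycle of $E$ that is not a coboundary, and $T=\bigoplus_{i\ge0}Ez^i$ an Ore extension of $E$. Suppose that $\Delta$ and $\varepsilon$ extend to algebra maps on $T$ with $\psi(z)=Z$ and $\varepsilon(z)=0$. If $w\in z^p+Ez+E$ is central and primitive, then $T/wT$ is a connected Hopf algebra of dimension $p\dim E$ with primitive space $P(E)$.
\end{lem}

\begin{proof}
Since $Z$ is a cocycle, $T$ is a bialgebra, and so is $T/wT=\bigoplus_{i<p}Ez^i$. The degree in $z$ defines a coalgebra filtration. Hence the coradical lies in $E$ \cite[Lemma 5.3.4]{Mo} and equals $\kk$.

Suppose that $h=\sum_{i\le n}e_iz^i$ is primitive, with $0<n<p$ and $e_n\neq0$. The top-degree part of $\Delta(h)$ is $\Delta(e_n)(z_1+z_2)^n$. Comparing it with $h_1+h_2$ gives $n=1$ and $\Delta(e_1)=e_1\otimes1$, so $e_1$ is a scalar. Then $e_1Z=-\psi(e_0)$, a contradiction.
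\end{proof}

In each application the counit extends trivially, and we shall not mention it. Once a presentation is known to have dimension $p^3$, we identify $H$ with it by finding generators of $H$ with the required relations and coproducts.

\section{$K$ has dimension $p$}

For triples of elements of a commutative ring, define
\[
(a,b,c)\boxplus(a',b',c')=\bigl(a+a',\ b+b'+\omega(a,a'),\ c+c'+\Omega(a,b;a',b')\bigr).
\]
Up to a change of coordinates, this is Witt's addition in length three \cite[Chapter II, \S6]{Se}. We recall the properties that we need.

\begin{lem}\label{witt}
The polynomial $\Omega$ has integer coefficients, and $\boxplus$ is commutative and associative with neutral element $0$. If $a,a'$ have degree $1$ and $b,b'$ have degree $p$, then $\Omega$ is homogeneous of degree $p^2$. Moreover,
\begin{equation}\label{short}
\Omega\equiv\omega(a,a')(b+b')^{p-1}+\omega(b,b')\pmod{(a^p,a'^p)}.
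\end{equation}
\end{lem}

\begin{proof}
Since $(a+a')^{p^2}\equiv(a^p+a'^p)^p$ modulo $p^2$, we have $p\Omega\equiv\omega(a,a')^p-\omega(a^p,a'^p)\equiv0$ modulo $p$. Over $\mathbb Q$, the invertible map $(a,b,c)\mapsto(a,\ a^p-pb,\ a^{p^2}-pb^p+p^2c)$ turns $\boxplus$ into ordinary addition, which gives the asserted identities. Homogeneity is clear. For \eqref{short}, expand the definition and discard all terms of degree at least $2p$ in $a,a'$. These include the multiples of $\omega(a,a')^2$ and the whole second fraction.
\end{proof}

Consider the algebras
\[
F_{\mathrm{ss}}=\kk[x,y]/(x^p-x,\ y^p-y),\qquad F_\lambda=\kk[x,y]/(x^p,\ y^p-\lambda x)\quad(\lambda\in\kk),
\]
with $\psi(x)=0$ and $\psi(y)=\omega(x)$. Throughout this section $Z=\Omega(x_1,y_1;x_2,y_2)$.

\begin{lem}\label{F}
Each of these algebras $F$ is a connected Hopf algebra with $P(F)=\kk x$. The cocycle $\omega(x)$ is not a coboundary of the subalgebra generated by $x$, and $Z$ is a cocycle of $F$ that is not a coboundary.
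\end{lem}

\begin{proof}
Give $x$ and $y$ degrees $1$ and $p$. Neither the relations nor $\Delta$ raise degrees. The subalgebra generated by $x$ lives in degrees less than $p$, whereas $\omega(x)$ has degree $p$. So $\omega(x)$ is not a coboundary there. Apply Lemma \ref{ore} with $w=y^p-y$ or $w=y^p-\lambda x$, which is primitive because $\omega(x)^p=\omega(x^p)$. This gives the first assertion.

Associativity of $\boxplus$ makes $Z$ a cocycle. The algebra $F$ lives in degrees less than $p^2$. Monomials of $\Omega$ divisible by $x_1^p$ or $x_2^p$ vanish or drop in degree in $F\otimes F$. So, by \eqref{short}, the basis element $x\otimes x^{p-1}y^{p-1}$ of degree $p^2$ occurs in $Z$ with coefficient $1$. Hence $Z$ is not a coboundary.
\end{proof}

For the rest of the section, $\dim P(H)=1$. A \emph{Witt triple} in $H$ is a triple $(x,y,z)$ with $x\ne0$, $[x,y]=0$, $\psi(x)=0$, $\psi(y)=\omega(x)$ and $\psi(z)=Z$.

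\begin{lem}\label{triple}
There is a Witt triple in $H$ such that $x,y$ generate $F_{\mathrm{ss}}$ or some $F_\lambda$. Any such triple generates $H$, and
\begin{equation}\label{cgamma}
[x,z]=cx,\qquad [y,z]=\gamma x\qquad\text{for some }c,\gamma\in\kk.
\end{equation}
\end{lem}

\begin{proof}
Scale a nonzero primitive $x$ so that $x^p=\tau x$ with $\tau\in\{0,1\}$. Lemma \ref{adjoin}(iii) gives $y$ with $\psi(y)=\omega(x)$. By \eqref{comm}, $[x,y]$ is primitive, say $[x,y]=dx$. By \eqref{euler}, $\omega(x)$ commutes with $y_1+y_2$. Hence $\psi(y^p)=\omega(x)^p=\tau\omega(x)$, and $y^p=\tau y+\lambda x$ for some $\lambda$. Bracketing with $x$ gives $d^p=\tau d$. But $\tau dx=[x^p,y]=pdx^p=0$, so $d=0$. If $\tau=1$, replace $y$ by $y+sx$ with $s^p-s+\lambda=0$, so that $y^p=y$.

Since $y\notin K$, fact (a) shows that $x,y$ generate a Hopf subalgebra $F$ of dimension $p^2$. It is thus $F_{\mathrm{ss}}$ or $F_\lambda$. Lemmas \ref{adjoin} and \ref{F} now provide $z$ and show that $x,y,z$ generate $H$. As $F\otimes F$ is commutative, \eqref{comm} gives $\psi([x,z])=0$, and so $[x,z]=cx$. Then $\psi([y,z])=[\omega(x),z_1+z_2]=0$ by \eqref{euler}.
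\end{proof}

\begin{lem}\label{power}
Let $T$ be a bialgebra containing $F_\lambda$, and let $z\in T$ satisfy $\psi(z)=Z$ and \eqref{cgamma}. Put $D=[-,z]$. Then $z^p-\lambda^py-\gamma D^{p-2}(xy^{p-1})$ is primitive.
\end{lem}

\begin{proof}
Let $D$ act on $F_\lambda\otimes F_\lambda$ as $[-,z_1+z_2]$. Then $D\psi=\psi D$ on $F_\lambda$ by \eqref{comm}, and $D\omega(x)=0$ by \eqref{euler}. Put $\eta=y_1+y_2$, so that $Z=\omega(x)\eta^{p-1}+\omega(y)$. Since $\omega(x)^2=0$, we have $\Delta(y)^{p-1}=\eta^{p-1}-\omega(x)\eta^{p-2}$. Using $\partial\omega(a,a')/\partial a=(a+a')^{p-1}-a^{p-1}$, we get
\begin{equation}\label{DZ}
DZ=\gamma\Bigl((x_1+x_2)\bigl(\eta^{p-1}-\omega(x)\eta^{p-2}\bigr)-x_1y_1^{p-1}-x_2y_2^{p-1}\Bigr)=\gamma\,\psi(xy^{p-1}).
\end{equation}
Also $Z^p=\omega(y^p)=\lambda^p\psi(y)$. By \eqref{jac},
\[
\psi(z^p)=Z^p+D^{p-1}Z=\psi\bigl(\lambda^py+\gamma D^{p-2}(xy^{p-1})\bigr).\qedhere
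\]
\end{proof}

\begin{prop}\label{relations}
If $x^p\ne0$ for $0\neq x\in P(H)$, then $H$ is of type \emph{(A1)}. Otherwise, every Witt triple generates $H$ and satisfies
\begin{equation}\label{rel}
\begin{gathered}
{[x,y]}=[x,z]=0,\qquad [y,z]=\gamma x,\\
x^p=0,\qquad y^p=\lambda x,\qquad z^p=\lambda^py-\gamma^{p-1}x^{p-1}y+\beta x
\end{gathered}
\end{equation}
for some $(\lambda,\gamma,\beta)\in\kk^3$ with $\lambda\gamma=0$. Conversely, \emph{(A1)} and each presentation \eqref{rel} with $\lambda\gamma=0$ define connected Hopf algebras of dimension $p^3$ with primitive space $\kk x$.
\end{prop}

\begin{proof}
In the first case $F=F_{\mathrm{ss}}$. By \eqref{cgamma}, $D=[-,z]$ is a derivation of the commutative algebra $F$, so it kills $x=x^p$ and $y=y^p$. As $Z^p=Z$, the element $z^p-z$ is primitive. Adding a suitable multiple of $x$ to $z$ makes it zero. For the converse, apply Lemma \ref{ore} to the polynomial ring $F_{\mathrm{ss}}[z]$ with $w=z^p-z$.

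In the second case, take any Witt triple. Then $y^p$ is primitive and $y\notin K$, so $x,y$ generate some $F_\lambda$, and Lemma \ref{triple} applies. By Lemma \ref{power}, $z^p\in F_\lambda$. Hence $c^px=[x,z^p]=0$ and $c=0$. Now $D=\gamma x\,\partial/\partial y$ on $F_\lambda$, and $(p-1)!=-1$. So Lemma \ref{power} says that
\[
w_0=z^p-\lambda^py+\gamma^{p-1}x^{p-1}y
\]
is primitive, say $w_0=\beta x$. Finally, $0=[w_0,z]=-\lambda^p\gamma x$.

Conversely, let $\lambda\gamma=0$, and let $T$ be the Ore extension of $F_\lambda$ in which $[-,z]$ acts as $D=\gamma x\,\partial/\partial y$. The comultiplication extends, since $[\Delta(x),z_1+z_2+Z]=0$ and $[\Delta(y),z_1+z_2+Z]=\gamma\Delta(x)$. The element $w_0-\beta x$ is primitive by Lemma \ref{power}. It commutes with $F_\lambda$ because $D^p=0$, and with $z$ because $\lambda\gamma=0$. Apply Lemma \ref{ore}.
\end{proof}

We call $(\lambda,\gamma,\beta)$ the \emph{parameters} of the triple. Two Hopf algebras \eqref{rel} are isomorphic exactly when one contains a Witt triple with the parameters of the other. The formula for the shift below is that of \cite[Proposition 3.4]{NWW}.

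\begin{prop}\label{change}
Let $(x,y,z)$ be a Witt triple with $x^p=0$ and parameters $(\lambda,\gamma,\beta)$. The Witt triples of $H$ are precisely those obtained from it by a scaling followed by a shift, where:
\begin{itemize}
\item[(i)] the scaling by $r\in\kk^\times$ gives $(rx,\ r^py,\ r^{p^2}z)$, with parameters
\[(r^{p^2-1}\lambda,\ r^{p^2+p-1}\gamma,\ r^{p^3-1}\beta);\]
\item[(ii)] the shift by $s,e\in\kk$ gives $(x,\ y+sx,\ z+s^py+\omega(y,sx)+ex)$, with parameters
\[(\lambda,\ \gamma,\ \beta+\lambda s^{p^2}-\lambda^ps+\kappa\gamma s^2).\]
\end{itemize}
Here $\kappa=1$ if $p=2$, and $\kappa=0$ otherwise.
\end{prop}

\begin{proof}
Part (i) follows from the homogeneity of $\omega$ and $\Omega$.

For (ii), work in the commutative polynomial ring $F_\lambda[\zeta]$ with $\psi(\zeta)=Z$. The triples $\xi=(x,y,\zeta)$ and $\xi=(0,sx,s^py)$ both satisfy $\Delta(\xi)=\xi_1\boxplus\xi_2$. Since $\boxplus$ is commutative and associative, so does their sum
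\begin{equation}\label{sum}
(x,y,\zeta)\boxplus(0,sx,s^py)=\bigl(x,\ y+sx,\ \zeta+s^py+\omega(y,sx)\bigr).
\end{equation}
Put $y'=y+sx$ and $B=s^py+\omega(y,sx)+ex$. We have shown that $Z+\psi(B)=\Omega(x_1,y'_1;x_2,y'_2)$. This is an identity in $F_\lambda\otimes F_\lambda$, so $(x,y',z+B)$ is a Witt triple in $H$. Its $\lambda$ and $\gamma$ are unchanged. Since $B\in s^py+xF_\lambda$ and $x^p=0$, we have $B^p=\lambda s^{p^2}x$ and $D^{p-1}B=\kappa\gamma s^2x$. Now \eqref{jac} gives $(z+B)^p$, and substituting $y=y'-sx$ gives the new $\beta$.

Finally, let $(x',y',z')$ be any Witt triple. After a scaling we have $x'=x$. Then $y'-y$ is primitive, so after a shift $y'=y$. Then $z'-z$ is primitive, and is absorbed in $e$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmA}.}
Type (A1) is characterized by $x^p\ne0$. The other isomorphism classes are the orbits of the parameters under Proposition \ref{change}. Whether $\lambda$ or $\gamma$ vanishes is constant on each orbit.

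If $\lambda\neq0$, then $\gamma=0$. Scale to $\lambda=1$ and shift to $\beta=0$. This is (A2).

If $\lambda=\gamma=0$, there are two orbits, $\beta=0$ and $\beta\ne0$. These are (A3) and (A4).

If $\gamma\ne0$, then $\lambda=0$, and scaling to $\gamma=1$ gives $A(\beta)$. For $p=2$ a shift makes $\beta=0$. For $p>2$ the shifts fix $\beta$, while the scalings that preserve $\gamma=1$ multiply it by $r^{p^3-1}$ with $r\in\mu$. The odd number $p^2+p-1$ is prime to both $p-1$ and $p^2+p+1$, so $r^{p^3-1}$ runs through all of $\mu$. \qed

\section{$K$ has dimension $p^2$ and is noncommutative}

Here $P(H)$ has a basis $x,y$ with $[x,y]=y$. Its center is zero, so (b) forces $x^p=x$ and $y^p=0$. In particular $[x,-]$ is diagonalizable on $H$, with eigenvalues in $\FF_p$, which we call \emph{weights}. We define weights on $H\otimes H$ by $[x_1+x_2,-]$, and then $\psi$ preserves them. The cocycles $\omega(x)$ and $\omega(y)$ have weight $0$, and $x\otimes y$ has weight $1$.

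The following lemma is a special case of results in \cite[\S6]{Wa}. We prove it directly.

\begin{lem}\label{H2}
The classes of $\omega(x)$, $\omega(y)$ and $x\otimes y$ form a basis of $\HL^2(K)$, and $\omega(ax+by)$ is cohomologous to $a^p\omega(x)+b^p\omega(y)$.
\end{lem}

\begin{proof}
Let $s,t\in K^*$ be the coordinates of $x,y$ in the basis $\{x^iy^j\}_{0\le i,j<p}$. Then $K^*=\kk[s,t]/(s^p,t^p)$, so $\dim\HL^2(K)=3$. The three functionals
\[
s\otimes s^{p-1},\qquad t\otimes t^{p-1},\qquad s\otimes t-t\otimes s
\]
kill coboundaries, because $s^p=t^p=st-ts=0$. On $x\otimes y$ they take the values $0,0,1$. For $u=ax+by$, the multinomial formula shows that $\langle s^{p-1},u^j\rangle$ is $0$ for $j<p-1$ and is $(p-1)!\,a^{p-1}$ for $j=p-1$. The same holds for $t$ and $b$. So on $\omega(u)$ the values are $-a^p,-b^p,0$. Both assertions follow.
\end{proof}

We treat the three types together, using the following data.
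\[
\begin{array}{c|c|c|c|c}
&Z&\nu&g&w\\ \hline
\mathrm{(B1)}&\omega(y)&0&0&z^p\\
\mathrm{(B2)}&\omega(x)&0&yf(x)&z^p-z\\
\mathrm{(B3)},\ p>2&-2x\otimes y&1&y^2&z^p
\end{array}
\]
In each row $Z$ has weight $\nu$, and $g$ has weight $\nu+1$.

\begin{lem}\label{zB}
For a suitable choice of $x$ and some row of the table, $H$ is generated by $K$ and an element $z$ of weight $\nu$ with $\psi(z)=Z$.
\end{lem}

\begin{proof}
Lemmas \ref{adjoin} and \ref{H2} give $z$ with $\psi(z)=a\omega(x)+b\omega(y)+c\,x\otimes y\neq0$.

Suppose that $c=0$. After scaling $z$ and adding an element of $K^+$, we have $\psi(z)=\omega(u)$ with $u=y$ or $u=x+my$ for some $m\in\kk$. In the latter case $[u,y]=y$, so we may rename $u$ as $x$. Now replace $z$ by its component of weight $0$.

Suppose that $c\ne0$. Replace $z$ by a multiple of its component of weight $1$, so that $\psi(z)=x\otimes y$. Then $\psi([y,z])=-y\otimes y$. For $p=2$ this equals $\omega(y)$, so $K$ and $[y,z]$ generate $H$ by Lemma \ref{adjoin}(ii). That would make $H$ cocommutative, which it is not. Hence $p>2$, and we multiply $z$ by $-2$.

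In all cases $K$ and $z$ generate $H$, by Lemma \ref{adjoin}(ii).
\end{proof}

\begin{lem}\label{calcB}
Fix a row of the table.
\begin{itemize}
\item[(i)] In $K\otimes K$ one has $[y_1+y_2,Z]=\psi(g)$.
\item[(ii)] Let $T$ be a bialgebra containing $K$, and let $z\in T$ satisfy $\psi(z)=Z$, $[x,z]=\nu z$ and $[y,z]=g$. Then $w$ is primitive and commutes with $x,y,z$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The two sides are $0$ in (B1), and $2y\otimes y$ in (B3). In (B2) we have $f(x)=-\omega(1,x)$, because $\frac1p\binom pi\equiv(-1)^{i-1}/i$ modulo $p$. From $xy=y(x+1)$ and \eqref{coc},
\[
[y_1,\omega(x)]=y_1\bigl(\omega(x_1,x_2)-\omega(1+x_1,x_2)\bigr)=y_1\bigl(f(x_1+x_2)-f(x_1)\bigr).
\]
Adding the symmetric formula for $y_2$ gives $\psi(yf(x))$.

(ii) Put $D=[-,z]$. In (B1), $D$ vanishes on $K$. In (B2), $Dx=0$ and $D^py=yf(x)^p=Dy$. In (B3), $D^2x=0$ and $D^py=p!\,y^{p+1}=0$. So $w$ commutes with $x,y,z$.

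In (B1) and (B2), $Z$ commutes with $z_1+z_2$, and $Z^p$ equals $0$ and $Z$ respectively. So $w$ is primitive. For (B3) we condense the argument of \cite[\S4]{NWW}. For $n\ge2$ let $L_n$ be the span of $x\otimes y^n$ and $z\otimes y^{n-1}$. Then $[Z,z_1+z_2]\in L_2$, and bracketing with $Z$ or with $z_1+z_2$ maps $L_n$ into $L_{n+1}$. Since $Z^p=0$, fact (b) gives $\psi(z^p)\in L_p$, that is, $\psi(z^p)=a\,z\otimes y^{p-1}$ for some $a\in\kk$. Coassociativity now reads
\[
-2a\,x\otimes y\otimes y^{p-1}=a\,z\otimes\psi(y^{p-1}).
\]
As $x$ and $z$ are linearly independent, $a=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmB}.}
Take $z$ as in Lemma \ref{zB}. By Lemma \ref{calcB}(i), $[y,z]-g$ is primitive, and its weight is $\nu+1$. In (B3) it vanishes, since $2$ is not a weight of $P(H)$. In (B1) and (B2) it equals $dy$ for some $d\in\kk$, and replacing $z$ by $z+dx$ makes it vanish. By Lemma \ref{calcB}(ii), $w$ now lies in the center of $P(H)$, so $w=0$. This gives all the relations.

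For existence we need an Ore extension $T$ of $K$ with $[x,z]=\nu z$ and $[y,z]=g$. In (B1) and (B2), use the derivation $x\mapsto0$, $y\mapsto g$. It respects the relations of $K$, because $g$ has weight $1$ and lies in the ideal $yK$, whose $p$th power is zero. In (B3), take the skew polynomial ring over $K$ with $vx=(x-1)v$ and $vy=yv$, and put $z=v-yx$. In all cases $\Delta$ extends to $T$, by Lemma \ref{calcB}(i) and because $Z$ has weight $\nu$. Now Lemmas \ref{calcB}(ii) and \ref{ore} apply.

Finally, only (B3) fails to be cocommutative, while (B1) and (B2) have $p$ and $p^2$ algebra maps to $\kk$ respectively. \qed

\section{$K$ has dimension $p^3$}

Now $H=u(\g)$ with $\g=P(H)$. Since $P(u(\g))=\g$ for every restricted Lie algebra $\g$, we have to classify those of dimension three. An element $h$ is \emph{toral} if $h^p=h$. We use two standard facts.

(d) Suppose that a Lie algebra has a basis $e_i$ and elements $e_i'$ with $(\ad e_i)^p=\ad e_i'$. Then there is a unique $p$-map with $e_i^p=e_i'$ \cite[Chapter V, Theorem 11]{Ja}. This condition is immediate for each entry of Theorem \ref{thmC}, so all of them exist.

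(e) On a finite-dimensional abelian restricted Lie algebra the $p$-map is semilinear, and Fitting's lemma splits it into a bijective part and a nilpotent part. The first has a basis of toral elements \cite[Chapter V, Theorem 13]{Ja}. The second has a Jordan basis, made of chains $u,u^p,u^{p^2},\dots$. The dimension of the first part and the lengths of the chains are complete invariants.

\begin{lem}\label{nilp}
If the Lie algebra $\g$ is nilpotent, then $\g$ is of exactly one of the types \emph{(C1)--(C10)}.
\end{lem}

\begin{proof}
For abelian $\g$, fact (e) gives the seven abelian types. Otherwise the center is a line $\kk z$. The quotient by it is nilpotent of dimension two, hence abelian, so there is a basis with $[x,y]=z$. All $p$th powers are central, by (b).

If $z^p\ne0$, scale so that $z^p=z$ and $[x,y]=z$. Subtracting multiples of $z$ from $x$ and $y$ makes $x^p=y^p=0$. This is (C10).

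Let $z^p=0$. By (b), $(ax+by)^p=a^px^p+b^py^p+\kappa ab\,z$, with $\kappa$ as in Proposition \ref{change}. This binary form has a nontrivial zero, so we may assume that $y^p=0$ and $x^p=\alpha z$. If $\alpha=0$ we have (C5). If $p=2$, replacing $x$ by $x+\alpha y$ also gives (C5). If $p>2$ and $\alpha\ne0$, replacing $y,z$ by $\alpha y,\alpha z$ gives (C6). For $p>2$ the $p$-map of (C5) is identically zero, which separates it from (C6).
\end{proof}

\begin{lem}\label{nonnilp}
If the Lie algebra $\g$ is not nilpotent, then $\g$ is of exactly one of the types \emph{(C11)--(C16)}.
\end{lem}

\begin{proof}
By Engel's theorem, some $\ad u_0$ is not nilpotent. Applying (e) to the span of $u_0,u_0^p,\dots$ yields a toral element $h$ that is not central. Choose a basis $h,u,v$ with $[h,u]=au$ and $[h,v]=bv$, where $a,b\in\FF_p$ and $a\ne0$.

\textbf{Case 1:} $b=0$. Put $x=h/a$ and $y=u$. Then $x^p=x$ and $[x,y]=y$. The element $[v,y]$ has $\ad h$-eigenvalue $a$, so it equals $cy$ for some $c\in\kk$, and $z=v-cx$ spans the center. Both $y^p$ and $z^p$ are central. By scaling $z$ and then $y$, we make each of them $0$ or $z$. This gives (C11)--(C14). These four types are distinguished by whether the $p$-map vanishes on $[\g,\g]=\kk y$, and whether it vanishes on the center.

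\textbf{Case 2:} $b\ne0$. The centralizer of $h$ is $\kk h$. The element $u^p$ commutes with both $h$ and $u$, so $u^p=0$, and likewise $v^p=0$. Since $a+b$ differs from $a$ and from $b$, we have $[u,v]=ch$ for some $c\in\kk$, and $c=0$ unless $b=-a$.

If $c\ne0$, then $(\ad u)^2v=-cau\ne0$, while $(\ad u)^p=0$. Hence $p>2$. Taking $x=u$, $y=-v/(ac)$ and $z=-h/a$ gives (C15).

If $c=0$, choose $\lambda$ with $\lambda^2=a/b$, so that $\lambda^{p-1}=\pm1$. Taking $x=u$, $y=v$ and $z=-\lambda h/a$ gives (C16).

The dimension of $[\g,\g]$ is $1$ in Case 1, $3$ in (C15) and $2$ in (C16).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmC}.}
By (d) and Lemmas \ref{nilp} and \ref{nonnilp}, only the isomorphisms within (C16) remain. There, any element outside $[\g,\g]=\kk x\oplus\kk y$ acts on $[\g,\g]$ with two eigenvalues whose ratio is $\lambda^{\pm2}$. So the set $\{\lambda^2,\lambda^{-2}\}$ is an invariant. Conversely, exchanging $x$ and $y$ inverts $\lambda$, and replacing $z$ by $-z$ changes its sign. The isomorphism classes thus correspond to the elements $\lambda^2\in\FF_p^\times$ up to inversion, which gives the count. \qed

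\section{The types (A1) and (C16)}

We now justify the two changes made to the statements of \cite{NWW}. Let $p$ be odd.

\begin{prop}
The element $Z'=\omega(x)\bigl(y_1+y_2+\omega(x)\bigr)^{p-1}+\omega(y)$, given for \emph{(A1)} in \cite[Theorem 1.1]{NWW}, is not a cocycle of $F_{\mathrm{ss}}$. So it does not define a coassociative comultiplication.
\end{prop}

\begin{proof}
View $F_{\mathrm{ss}}$ as the algebra of functions on the group $\FF_p^2$, whose law $+$ is given by the first two coordinates of $\boxplus$. The polynomial $\omega(1,t)$ has degree $p-1$, so $\omega(1,a)\neq0$ for some $a\in\FF_p$. Put $g=(1,0)$ and $h=(a,0)$. As $p$ is odd, $-h=(-a,0)$. A cocycle would satisfy
\[
Z'(g,h)+Z'(g+h,-h)=Z'(h,-h)+Z'(g,0).
\]
The first term is $\omega(1,a)^p\neq0$. In each of the other three, both the second argument and the sum of the two arguments have second coordinate $0$. So these three terms vanish.
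\end{proof}

With $\Omega$ in place of $Z'$, type (A1) is the algebra of functions on the cyclic group $(\FF_p^3,\boxplus)$ of order $p^3$. This is the Hopf algebra intended in \cite[Remark 3.3]{NWW}.

For (C16), the criterion of \cite[Theorem 1.4]{NWW} allows only $\lambda'=\lambda^{\pm1}$. It therefore separates $\lambda=1$ from $\lambda=-1$, although $z\mapsto-z$ is an isomorphism between the two.

\end{document}
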